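\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Mack}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Obs}{\mathcal{P}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\dbx}{\mathbin{\square^{\mathbf{L}}}}
\newcommand{\iso}{\cong}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Box Products of Mackey Functors for Compact Lie Groups}
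\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group and every coefficient ring, we determine
whether the box product of Mackey functors can be derived in a monoidal
model structure, whether projective Mackey functors are flat, and whether
they are closed under the box product.  Over the integers, each property
characterizes the finite groups and the tori.  The first holds for any
group once finitely many primes are inverted.
\end{abstract}

\maketitle

\section{Introduction}

A ``Mackey functor'' for a compact Lie group $G$ is a contravariant
additive functor on the stable homotopy category of the orbits $G/H$.
Mackey functors are the values of equivariant homotopy groups, and the
smash product of $G$-spectra induces a closed symmetric monoidal product
$\bx$ on them, the box product.  When $G$ is finite, projective Mackey
functors are flat and are closed under $\bx$.  These two facts underlie the
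universal coefficient and K\"unneth spectral sequences of Lewis and Mandell
\cite{LMuct} and the tensor structure on the derived category used by
Patchkoria, Sanders, and Wimmer \cite{PSW}.  Lewis \cite{Lcat,Lflat}
studied the groups of positive dimension.  He found the circle to be well
behaved, but showed that both facts fail for $O(n)$ and for other families
of classical groups, and he pointed to this failure as an obstacle to
equivariant K\"unneth formulas.  His examples leave two problems open:
to determine the groups for which the anomalies occur, and to decide
whether the box product can be derived in spite of them.  We solve both,
for arbitrary coefficients.

Let $k$ be a nonzero commutative ring, and let $\Mack_G$ be the category of
Mackey functors with values in $k$-modules.  Subgroups are always closed.
We write $G^\circ$ for the identity component of $G$, and $W_GL=N_GL/L$ for
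the Weyl group of a subgroup $L$.  The left derived functor $\dbx$ of $\bx$
is computed from projective resolutions of both variables, and $\Tor_n$
denotes its $n$th homology.  For projective $P$, $Q$, and $R$ we have
$P\dbx Q=P\bx Q$, and so there is a comparison map
\[
(P\dbx Q)\dbx R\to P\bx Q\bx R.
\]
The associativity isomorphism for $\bx$ passes to $\dbx$ when these maps
are quasi-isomorphisms.  Whether they are turns out to depend only on the
following set of primes.

\begin{definition}
Let $\Obs(G)$ be the set of primes that divide the order of $\pi_0W_GL$ for
some subgroup $L$ whose Weyl group $W_GL$ is infinite.
\end{definition}

\begin{theorem}\label{main}
Let $G$ be a compact Lie group.  The following are equivalent.
\begin{enumerate}
\item The category $\Ch(\Mack_G)$ of chain complexes is a monoidal model
category under $\bx$, for some model structure whose weak equivalences are
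the quasi-isomorphisms.
\item $\Tor_n(P\bx Q,R)=0$ for all $n>0$ and all projective $P$, $Q$, $R$.
\item Every prime in $\Obs(G)$ is invertible in $k$.
\end{enumerate}
\end{theorem}

The model structure in part~(a) is in general not the projective one.  We
enlarge the class of cofibrant objects to include all finite box products
of representable functors, and the point is to show that these behave
toward one another as if they were flat.  When condition~(c) fails, we
exhibit a nonzero $\Tor_1$ or $\Tor_3$ after reduction to a field.

A theorem of tom Dieck \cite{tD} says that the orders of the groups
$\pi_0W_GL$ are bounded as $L$ varies.  The set $\Obs(G)$ is therefore
finite, and we obtain the following consequence.

\begin{corollary}
For every compact Lie group $G$, there is a positive integer $n$ such that
$\dbx$ makes the derived category of $\Mack_G$ closed symmetric monoidal
whenever $n$ is invertible in $k$.
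\end{corollary}

The two properties considered by Lewis are more restrictive.  When
$G^\circ$ is nonabelian, no finite set of primes can be inverted to restore
either of them.

\begin{theorem}\label{mainflat}
Every projective object of $\Mack_G$ is flat if and only if at least one of
the following holds.
\begin{enumerate}
\item $G$ is finite.
\item $G^\circ$ is a torus and the order of $\pi_0G$ is invertible in $k$.
\item $k$ is a $\Q$-algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainproj}
The projective objects of $\Mack_G$ are closed under $\bx$ if and only if
condition~\textup{(a)} or condition~\textup{(b)} of Theorem~\ref{mainflat}
holds.
\end{theorem}

By adjunction, Theorem~\ref{mainproj} also determines when every projective
is internally projective.  The rational case of Theorem~\ref{mainflat} is
closely related to Greenlees's description of rational Mackey functors
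\cite{Gr}; we give a direct proof.  The following cases illustrate the
three theorems.

\subsection*{Integer coefficients}
Suppose that $G$ is infinite, with maximal torus $T$.  Let $L$ be the
$m$-torsion subgroup of $T$, with $m$ so large that no root is trivial on
$L$.  Then $(N_GL)^\circ=T$, so $N_GL=N_GT$, and $W_GL$ is infinite with
component group $N_GT/T$.  This group is trivial only when $G=T$.  Since
all Weyl groups in a torus are connected, $\Obs(G)$ is empty exactly when
$G$ is finite or a torus.  For $k=\Z$, each of the three theorems therefore
singles out the finite groups and the tori.

\subsection*{Small connected groups}
The subgroups of $SO(3)$ with infinite Weyl group are the finite cyclic
ones, and $\Obs(SO(3))=\{2\}$.  Over $\Z[1/2]$ the derived category is
thus closed symmetric monoidal, although projectives are neither flat nor
closed under $\bx$.  The set $\Obs(G)$ can contain primes that do not
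divide the order of $N_GT/T$.  The quaternion subgroup of order $8$ in
$U(2)$ has an infinite Weyl group with six components, and so
$3\in\Obs(U(2))$.

\subsection*{Failure of associativity}
Let $G=S^1\times C_p$, with $p$ not invertible in $k$.  Let $P$ be
represented by $G/C_p$, and let $Q$ be represented by $G/J'$, where $J'$ is
cyclic of order $p^2$ and is not contained in $S^1$.  The orbit $G/J'$ is
connected, and Proposition~\ref{basis} gives $Q\bx Q\iso Q$.  Hence
$P\dbx(Q\dbx Q)$ is concentrated in degree zero.  By the proof of
Proposition~\ref{torone} and the change of rings in
Section~\ref{secproofs}, $(P\dbx Q)\dbx Q$ is not.  Here $\dbx$ admits no
associativity isomorphism at all.

\section{Mackey functors for compact Lie groups}

This section fixes notation and collects the facts we need from equivariant
topology; see \cite{Lcat,LMS} for background.  All $G$-spaces have the
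homotopy type of $G$-CW complexes.  Smooth compact $G$-manifolds, and in
particular finite products of orbits, admit finite $G$-CW structures
\cite{Ill}.

We write $M(H)$ for the value of a Mackey functor $M$ at $G/H$.  The group
$N_GH$ acts on $M(H)$ through the finite group $\pi_0W_GH$.  For $L\leq H$
we have a restriction $\res^H_L$ and a degree zero transfer $\tr_L^H$.  A
$G$-space $X$ determines a Mackey functor
\[
A_X(H)=k\otimes\pi_0^H(\Sigma^\infty X_+),
\]
and a component $c$ of $X^L$ determines a class $[c]\in A_X(L)$.  We call
Mackey functors of the form $A_X$ \emph{spatial}.  The functors $A_{G/H}$
are the representable ones, and their direct sums are called \emph{free}.
Free functors are projective and spatial.

Integral Mackey functors form the heart of the standard $t$-structure on
$G$-spectra, and $M\bx N$ is the zeroth homotopy Mackey functor of
$HM\wedge HN$.  We use the $k$-linear version of this product, whose unit
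is $A=A_{G/G}$.  Restriction to a subgroup $J$ is exact, preserves sums,
and is strong monoidal; we omit it from the notation.  There are natural
isomorphisms
\begin{equation}\label{adj}
A_X\bx A_{X'}\iso A_{X\times X'},\qquad
\Hom_G(A_{G\times_JY},M)\iso\Hom_J(A_Y,M)
\end{equation}
for $G$-spaces $X$, $X'$ and $J$-spaces $Y$.  We write $M[Y]$ for the
$J$-Mackey functor $M\bx A_Y$.  Our calculations start from the degree zero
part of the tom Dieck splitting; see \cite[Section~3.2 and
Theorem~3.3.15]{Sch}.

\begin{proposition}\label{basis}
Transfers are transitive, and $\tr_L^J=0$ when $W_JL$ is infinite.  For a
$J$-space $X$, the $k$-module $A_X(J)$ is free on the classes
$\tr_L^J[c]$, one for each $J$-conjugacy class of pairs $(L,c)$ with $W_JL$
finite and $c\in\pi_0X^L$.
\end{proposition}

For a $G$-CW complex $X$, let $X_i$ be the disjoint union of the orbits
that index the $i$-cells.  The set $\pi_0X^L$ is the coequalizer of the two
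attaching maps $\pi_0X_1^L\to\pi_0X_0^L$, and so the proposition gives a
free presentation
\begin{equation}\label{pres}
A_{X_1}\to A_{X_0}\to A_X\to0.
\end{equation}

\begin{lemma}\label{fixed}
Let $L$ be a subgroup of $G$, and let $W=W_GL$.
\begin{enumerate}
\item The space $(G/H)^L$ has finitely many components, and each is an
orbit of $W^\circ$.
\item Suppose that $W$ is finite.  Then $W_GH$ is finite for every
$H\geq L$.  If $X$ is a finite product of orbits with a $G$-CW structure,
then $X^L$ is finite, $X^L=X_0^L$, and $X_1^L$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds because $(G/H)^L$ consists of finitely many $W$-orbits
\cite[II.5.7]{Br}.  In part~(b), the sets $(G/H)^L$ are therefore finite.
If $H\geq L$, then this set is nonempty and $W_GH$ acts freely on it.
Finally, an open cell of positive dimension that contains an $L$-fixed
point contains infinitely many.
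\end{proof}

A proper subgroup has smaller dimension, or has the same dimension and
fewer components.  We can thus argue by induction on subgroups and choose
minimal subgroups with a given property.

\section{The transfer filtration}

All of our homology calculations use one filtration, an algebraic form of
isotropy separation.  For finite groups, filtrations of this kind are
studied by Webb \cite{Webb}.  In this section we identify its subquotients
for complexes of the form $K[Y]$.

Let $\Phi^LM$ be the quotient of $M(L)$ by the transfers from proper
subgroups of $L$.  This is a module over $\pi_0W_GL$, and the functor
$\Phi^L$ is right exact and preserves sums.  Proposition~\ref{basis} gives
$\Phi^LA_X=k[\pi_0X^L]$.

A \emph{family} is a set of subgroups of $J$ closed under conjugation and
passage to subgroups.  For a family $\F$ and a $J$-Mackey functor $M$, let
\[
I_\F M=\sum_{L\in\F}\tr_L^JM(L)\subset M(J).
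\]
When $\F$ consists of all proper subgroups, $M(J)/I_\F M=\Phi^JM$.  We say
that families $\F\subset\F'$ are \emph{adjacent at $L$} if $\F'\setminus\F$
is the conjugacy class of $L$.  The transfer then induces a natural
surjection
\[
\tau\colon(\Phi^LM)_{W_JL}\to I_{\F'}M/I_\F M,
\]
where the subscript denotes coinvariants.  The target is zero if $W_JL$ is
infinite.

\begin{lemma}\label{tau}
Let $L\leq J$.
\begin{enumerate}
\item If $W_JL$ is finite, then $\tau$ is an isomorphism for spatial $M$,
and for all $M$ when $k$ is a $\Q$-algebra.
\item For a $J$-space $Y$, there is an $N_JL$-equivariant isomorphism
\[
\Phi^LM\otimes k[\pi_0Y^L]\iso\Phi^L(M[Y]),
\]
natural in $M$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For spatial $M$, part~(a) follows from Proposition~\ref{basis}.  For
general $M$, consider the map $\rho\colon M(J)\to\Phi^LM$ induced by
restriction.  The double coset formula \cite[IV.6.3]{LMS} expresses
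$\res^J_L\tr^J_{L'}$ in terms of transfers from the subgroups
$L\cap gL'g^{-1}$.  These are proper in $L$ when $L'\in\F$, and so $\rho$
annihilates $I_\F M$.  When $L'=L$, the terms that survive in $\Phi^LM$
come from the finite set $(J/L)^L=W_JL$, each with coefficient one.  Thus
$\rho\tau$ is the norm map of $W_JL$, which is injective rationally.

For part~(b), a point of $Y^L$ induces a map of $L$-Mackey functors
$M\to M[Y]$ that depends only on its component.  This defines a natural
equivariant map from the left side to the right side.  For $M=A_X$ it is
the isomorphism $k[\pi_0X^L]\otimes k[\pi_0Y^L]\iso k[\pi_0(X\times Y)^L]$.
Both sides are right exact in $M$ and preserve sums, and so it is an
isomorphism for all $M$.
\end{proof}

Let $K$ be a chain complex in $\Mack_G$.  We write $K_L=\Phi^LK$.  When $L$
is normal of finite index in a subgroup $N$ of $G$, we write $K_{L,N}$ for
the coinvariants $(K_L)_{N/L}$.

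\begin{definition}
Let $Y$ be a $J$-space.  For a subgroup $L\leq J$ with $W_JL$ finite and
$c\in\pi_0Y^L$, let $N_c$ be the stabilizer of $c$ in $N_JL$.  The
complexes $K_{L,N_c}$ are the \emph{layers} of $K[Y](J)$ at $L$.
\end{definition}

\begin{proposition}\label{layers}
Assume that the terms of $K$ are spatial or that $k$ is a $\Q$-algebra.
\begin{enumerate}
\item If $\F\subset\F'$ are adjacent at $L$ and $W_JL$ is finite, then,
naturally in $Y$,
\[
I_{\F'}K[Y]/I_\F K[Y]\iso(K_L\otimes k[\pi_0Y^L])_{W_JL}
\iso\bigoplus_{c\in(\pi_0Y^L)/W_JL}K_{L,N_c}.
\]
\item If $H_n$ vanishes on every layer at a member of $\F$, then
$H_n(I_\F K[Y])=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(a) combines the two parts of Lemma~\ref{tau}.  For part~(b), well
order the conjugacy classes in $\F$, first by dimension and then by number
of components.  The initial segments are families.  The claim follows by
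transfinite induction, using part~(a) at successor stages and the fact that
homology commutes with directed unions at limit stages.
\end{proof}

\section{Model structures on chain complexes}

This section relates monoidal model structures to the vanishing of $\Tor$.
We begin with a necessary condition.  Its proof extends homotopy invariance
from the cofibrant objects to a larger class by means of sections up to
homotopy, a device used for semicofibrant objects in
\cite[Section~6]{LMmod}.

\begin{proposition}\label{necessary}
Suppose that $\Ch(\Mack_G)$ has a model structure whose weak equivalences
are the quasi-isomorphisms and which satisfies the pushout product axiom.
Then $\Tor_n(P\bx Q,R)=0$ for $n>0$ and all projective $P$, $Q$, $R$.
\end{proposition}

\begin{proof}
Call a complex \emph{nearly cofibrant} if it is a retract, up to chain
homotopy, of a cofibrant complex.  These complexes are closed under $\bx$,
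because the cofibrant ones are.  A bounded below complex of projectives is
nearly cofibrant, because any quasi-isomorphism to it has a section up to
chain homotopy.

We claim that if $U$ is nearly cofibrant, then $F=(-)\bx U$ preserves
quasi-isomorphisms between nearly cofibrant complexes.  By passing to
retracts, we may assume that $U$ is cofibrant.  Then $F$ is a left Quillen
functor.  Its total left derived functor comes with a natural map
$\mathbf{L}F(V)\to F(V)$ in the derived category, which is an isomorphism
for cofibrant $V$.  Both functors identify chain homotopic maps.  For
nearly cofibrant $V$, the map is therefore a retract of an isomorphism, and
so is an isomorphism.  Since $\mathbf{L}F$ inverts quasi-isomorphisms, the
claim follows.  We apply it with $U=R$ to a projective resolution of
$P\bx Q$.
\end{proof}

In the other direction, we use the following theorem of Cisinski and
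D\'eglise \cite[Theorem~1.7 and Proposition~2.3]{CD}.  In it, $[-,-]$
denotes chain homotopy classes of maps.

\begin{theorem}\label{descent}
Let $\mathcal{A}$ be a closed symmetric monoidal Grothendieck abelian
category.  Let $\mathcal{G}$ be a set of generators that contains the unit
and is closed under $\otimes$ up to isomorphism.  Let $\mathcal{H}$ be a
set of acyclic, bounded below complexes whose terms are sums of objects of
$\mathcal{G}$.  Assume the following.
\begin{enumerate}
\item If a complex $C$ satisfies $[K,C[n]]=0$ for all $K\in\mathcal{H}$ and
all $n$, then $[E,C[n]]\to\Hom_{D(\mathcal{A})}(E,C[n])$ is bijective for
all $E\in\mathcal{G}$ and all $n$.
\item $K\otimes E$ is acyclic for all $K\in\mathcal{H}$ and
$E\in\mathcal{G}$.
\end{enumerate}
Then $\Ch(\mathcal{A})$ is a symmetric monoidal model category in which the
weak equivalences are the quasi-isomorphisms and the objects of
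$\mathcal{G}$ are cofibrant.
\end{theorem}

The next proposition supplies the complexes $K$.  Here and below, a
resolution of $A_X$ is regarded as an acyclic complex with $A_X$ in degree
$-1$.

\begin{proposition}\label{resolution}
Assume that every prime in $\Obs(G)$ is invertible in $k$, and let $X$ be a
finite product of orbits.  Then $A_X$ has a free resolution $K$ such that
$K\bx A_Y$ is acyclic for every $G$-space $Y$.
\end{proposition}

\begin{proof}
We first work with coefficient systems, that is, contravariant functors
from the unstable homotopy category of orbits to $k$-modules.  For a
$G$-space $Z$, let $C_Z$ be the coefficient system
$G/L\mapsto k[\pi_0Z^L]$.  The systems $C_{G/H}$ are the representable
ones.  A map $C_{G/H}\to C_Z$ is a linear combination of homotopy classes
of $G$-maps.  It thus induces a map $A_{G/H}\to A_Z$, compatibly with
composition, and $\Phi^L$ recovers the original map at $G/L$.

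Call a coefficient system \emph{negligible} if it vanishes at $G/L$
whenever $W_GL$ is finite.  By Lemma~\ref{fixed}(b), the surjection
$C_{X_0}\to C_X$ has negligible kernel, and $C_{G/H}$ is negligible when
$W_GH$ is infinite.  Every negligible system is a quotient of a sum of such
representables.  We can therefore extend $C_{X_0}\to C_X$ to a resolution
by sums of representables that is negligible in positive degrees.  Let $K$
be the induced complex of Mackey functors.

Each $K_L$ is acyclic.  If $W_GL$ is finite, then $K_L$ consists of a
single isomorphism from degree $0$ to degree $-1$.  If $W_GL$ is infinite,
then the order of $\pi_0W_GL$ is invertible in $k$, and taking coinvariants
is exact.  In both cases every $K_{L,N}$ is acyclic.  By
Proposition~\ref{layers}, $K[Y](J)$ is acyclic for all $J$ and $Y$.  The
case in which $Y$ is a point shows that $K$ is a resolution.
\end{proof}

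\section{Obstructions to associativity}

Throughout this section, $k$ is a field whose characteristic $p$ lies in
$\Obs(G)$.  We construct three representable functors for which
condition~(b) of Theorem~\ref{main} fails.  They come from a minimal
subgroup that detects $p$.

Consider pairs $(L,N)$ of subgroups of $G$ with $L$ normal of finite index
in $N$.  We call such a pair \emph{wild} if $W_GL$ is infinite and the
image of $N$ in $\pi_0W_GL$ has order divisible by $p$.  Otherwise we call
it \emph{tame}.  We apply the same terms to the complex $K_{L,N}$.  Every
component of a compact Lie group contains an element of finite order, and
so the assumption $p\in\Obs(G)$ implies that wild pairs exist.

Fix a subgroup $J$ that is minimal among those occurring as the second
member of a wild pair.  We call a subgroup $L$ of $J$ \emph{wild} if
$(L,J)$ is a wild pair.  Wild subgroups contain $J^\circ$, and so there are
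finitely many.

\begin{lemma}\label{wild}
Let $L$ be a wild subgroup of $J$.
\begin{enumerate}
\item $J/L$ is a cyclic $p$-group whose image in $\pi_0W_GL$ has order $p$.
\item Every proper subgroup $L'$ of $J$ that contains $L$ is wild.  In
particular, maximal wild subgroups have index $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some element of $J/L$ of $p$-power order has image of order $p$ in
$\pi_0W_GL$.  It generates $J/L$ by the minimality of $J$, and this proves
part~(a).

It follows that $L'/L$ is a cyclic subgroup of $(W_GL)^\circ$, and so lies
in a maximal torus of that group.  The preimage of this torus normalizes
$L'$, and hence $W_GL'$ is infinite.  The connected group $(N_GL')^\circ$
acts trivially on $\pi_0L'$, and so it normalizes $L$.  Therefore
\[
L'\cdot(N_GL')^\circ\subset L\cdot(N_GL)^\circ.
\]
The right side does not contain $J$.  The image of $J$ in $\pi_0W_GL'$ is
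thus a nontrivial $p$-group.
\end{proof}

Let $X$ be a product of two orbits, with a $G$-CW structure.  We extend the
presentation \eqref{pres} to a free resolution $K$ of $A_X$.  For an orbit
$Y$ and $n>0$, we then have $H_n(K[Y](J))=\Tor_n(A_X,A_Y)(J)$.  The
following lemma describes the homology of the layers in low degrees.

\begin{lemma}\label{low}
Let $K$ be as above.
\begin{enumerate}
\item $H_n(K_{L,N})=0$ for $n\leq0$ and all pairs $(L,N)$.  Also,
$H_1(K_L)=0$ for all $L$.
\item If $(L,N)$ is tame, then $H_n(K_{L,N})\iso H_n(K_L)_{N/L}$ for
$n\leq2$.
\item Let $L$ be a wild subgroup of index $p$ in $J$.  Let $S_{-1}$, $S_0$,
and $S_1$ be the sets of $J$-stable components of $X^L$, $X_0^L$, and
$X_1^L$.  If $S_0\to S_{-1}$ is not surjective, then $H_1(K_{L,J})\neq0$.
If $S_1$ is empty and $S_0\to S_{-1}$ is not injective, then
$H_2(K_{L,J})\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
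The first assertion of part~(a) follows from right exactness.  For the
second, let $I$ be the kernel of $K(L)\to K_L$.  Since $K(L)$ is acyclic,
$H_1(K_L)\iso H_0(I)$, and this vanishes by Proposition~\ref{layers}.

Part~(b) is clear if $N$ acts through a group of order prime to $p$.
Otherwise $W_GL$ is finite.  By Lemma~\ref{fixed}(b), $K_L$ is then zero in
degree $1$, and its differential from degree $0$ to degree $-1$ is an
isomorphism.  The only homology in degrees at most $2$ is the cokernel of
the differential from degree $3$ to degree $2$, and cokernels commute with
coinvariants.

For part~(c), let $\Gamma=J/L$ and consider the hyperhomology spectral
sequence
\[
E^1_{s,t}=H_t(\Gamma;(K_L)_s)\Longrightarrow H_{s+t}(\Gamma;K_L),
\qquad s\geq-1,\ t\geq0.
\]
By part~(a), the abutment vanishes in degrees at most $1$.  For $s=-1$ and
$s=0$, the only possibly nonzero differential from $E^2$ on that involves
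position $(s,1)$ is
\[
d^2\colon H_{s+2}(K_{L,J})=E^2_{s+2,0}\to E^2_{s,1},
\]
which must therefore be surjective.  For a $\Gamma$-set $S$, we have
$H_1(\Gamma;k[S])\iso k[S^\Gamma]$ naturally in $S$.  Hence $E^2_{-1,1}$ is
the cokernel of $k[S_0]\to k[S_{-1}]$, and $E^2_{0,1}$ is its kernel when
$S_1$ is empty.
\end{proof}

The argument now divides according to the size of the Weyl group of $J$.

\begin{proposition}\label{torone}
If $W_GJ$ is infinite, then there is a subgroup $J'$ such that
\[
\Tor_1(A_{G/J}\bx A_{G/J'},A_{G/J'})\neq0.
\]
\end{proposition}

\begin{proof}
Choose a wild subgroup $L$ of index $p$, let $W=W_GL$, and let $g\in W$
generate $J/L$.  The group $(N_GJ)^\circ$ acts trivially on $\pi_0J$, so it
normalizes $L$ and its image in $W$ centralizes $g$.  This image is
connected, and it is nontrivial because $W_GJ$ is infinite.  It therefore
contains an element $z$ of order $p^2$.  Let $J'\leq N_GL$ be the preimage
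of the group generated by $gz$, and put $Y=G/J'$ and $X=G/J\times Y$.

Let $c\subset(G/J)^L$ and $c'\subset Y^L$ be the components of the identity
cosets.  They are $W^\circ$-orbits, and both are stable under the coset
$W^\circ g$.  An element of this coset that fixes a point of $c$ is
conjugate to $g$, and so has order $p$.  An element that fixes a point of
$c'$ is conjugate to an element of $\langle gz\rangle\cap W^\circ g$, and
so has order $p^2$.  Thus $c'$ has no $J$-fixed points, and no element of
$W^\circ g$ fixes a point of $c\times c'$.  On the other hand, a $J$-stable
component of $X_0^L$ is a $g$-stable $W^\circ$-orbit, and so each of its
points is fixed by some element of $W^\circ g$.  It follows that
$c\times c'\in S_{-1}$ is not in the image of $S_0$.  By
Lemma~\ref{low}(c), $H_1(K_{L,J})\neq0$.

Let $\F$ be the family of all subgroups of $J$ other than $L$ and $J$.  For
a $J$-space $Z$, put $D(Z)=K[Z](J)/I_\F K[Z]$.  By
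Proposition~\ref{layers}(a), the map $D(Y^L)\to D(Y)$ is an isomorphism and
$D(c')\iso K_{L,J}$.  Since $D$ takes disjoint unions to sums, $K_{L,J}$ is
a direct summand of $D(Y)$, and $H_1(D(Y))\neq0$.  Finally,
$H_0(I_\F K[Y])=0$ by Lemma~\ref{low}(a), and so $H_1(K[Y](J))$ maps onto
$H_1(D(Y))$.
\end{proof}

The remaining case includes $O(2)$ and $SO(3)$ at the prime $2$.  It
requires some information about fixed points.

\begin{lemma}\label{points}
Assume that $W_GJ$ is finite, and let $L$ be a wild subgroup of $J$.
\begin{enumerate}
\item For any $H\leq G$, every $J$-stable component of $(G/H)^L$ contains a
$J$-fixed point.
\item The component of the identity coset in $(G/J)^L$ contains at least
two $J$-fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=W_GL$, and let $g$ generate the subgroup $C=J/L$ of $W$.  The
centralizer of $g$ in $W^\circ$ is finite, because its preimage normalizes
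$J$.  The $W^\circ$-conjugacy class of $g$ is therefore a compact
submanifold of full dimension in the connected coset $W^\circ g$, and so is
the whole coset.  If the component $W^\circ x$ is $g$-stable, then some
element of $W^\circ g$ fixes $x$.  Writing this element as $v^{-1}gv$ with
$v\in W^\circ$, we see that $g$ fixes $vx$.  This proves part~(a).

The component in part~(b) is $W^\circ/(W^\circ\cap C)$, which has Euler
characteristic zero because $W^\circ$ is nontrivial and $C$ is finite.  The
$p$-group $C$ acts smoothly on it, with fixed points in the finite set
$(G/J)^J$.  The number of fixed points is thus divisible by $p$, and the
identity coset is one of them.
\end{proof}

\begin{lemma}\label{lowtwo}
Assume that $W_GJ$ is finite, and take $X=G/J\times G/J$.  Let $L$ be a
proper subgroup of $J$.
\begin{enumerate}
\item If $(L,N)$ is tame, then $H_1(K_{L,N})=H_2(K_{L,N})=0$.
\item If $L$ is wild, then $H_1(K_{L,J})=0$.
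\item If $L$ is wild of index $p$, then $H_2(K_{L,J})\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{low}(a) and (b), $H_1$ vanishes on all tame complexes
$K_{L',N'}$.  The layers of $K(L)$ are tame by the minimality of $J$.  The
kernel $I$ of $K(L)\to K_L$ therefore has $H_1(I)=0$, and so $H_2(K_L)=0$.
Part~(a) now follows from Lemma~\ref{low}(b).

Let $L$ be wild.  By Lemma~\ref{points}(a), every $J$-stable component of
$X^L$ contains a $J$-fixed point, and this point lies in $X_0$ by
Lemma~\ref{fixed}(b).  Thus $\pi_0X_0^L\to\pi_0X^L$ is surjective and is
also surjective on $J$-fixed elements.  Since $J$ acts through a group of
order $p$, this map has an equivariant section.  The module $B$ of cycles
in degree $0$ is then an equivariant direct summand of $(K_L)_0$.  The
sequence $(K_L)_2\to(K_L)_1\to B\to0$ is exact by Lemma~\ref{low}(a).  It
stays exact on coinvariants, and part~(b) follows.

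For part~(c), we use Lemma~\ref{low}(c).  The set $S_1$ is empty by
Lemma~\ref{points}(a), since $X_1^J$ is empty.  Choose distinct $J$-fixed
points $y_0$, $y_1$ in one component of $(G/J)^L$.  The points $(y_0,y_0)$
and $(y_0,y_1)$ of $X^J=X_0^J$ lie in different $G$-orbits but in the same
component of $X^L$.  They give distinct elements of $S_0$ with the same
image in $S_{-1}$.
\end{proof}

\begin{proposition}\label{torthree}
If $W_GJ$ is finite, then
\[
\Tor_3(A_{G/J}\bx A_{G/J},A_{G/J})\neq0.
\]
\end{proposition}

\begin{proof}
Let $Y=G/J$ and $X=Y\times Y$.  List the wild subgroups as
$L_1,\dots,L_r$, with each preceding those that properly contain it.  Let
$\F_0$ consist of the proper subgroups of $J$ that are not wild, and let
$\F_i=\F_0\cup\{L_1,\dots,L_i\}$.  These are families by
Lemma~\ref{wild}(b), and $\F_r$ consists of all proper subgroups.  For
$Z=Y$ and for $Z=*$, put
\[
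V_i(Z)=H_2(I_{\F_i}K[Z]).
\]
Each point $y\in Y^J$ is a $J$-map $*\to Y$ and induces maps
$y_*\colon V_i(*)\to V_i(Y)$.

By the minimality of $J$, the only wild layers are the copies of
$K_{L_i,J}$ indexed by the $J$-stable components of $Z^{L_i}$.
Proposition~\ref{layers} and Lemma~\ref{lowtwo} therefore give $V_0(Z)=0$,
$H_1(I_{\F_i}K[Z])=0$ for all $i$, and natural exact sequences
\begin{equation}\label{steps}
V_{i-1}(Z)\to V_i(Z)\to
H_2(K_{L_i,J})\otimes k[(\pi_0Z^{L_i})^J]\to0.
\end{equation}
Every $J$-stable component of $Y^{L_i}$ meets $Y^J$, and so induction on
$i$ gives
\begin{equation}\label{span}
V_i(Y)=\sum_{y\in Y^J}y_*V_i(*).
\end{equation}

The subgroup $L_r$ has index $p$.  Hence $V_r(*)\neq0$, by \eqref{steps}
and Lemma~\ref{lowtwo}(c).  Let $i\geq1$ be the least index for which
$V_i(*)\to V_r(*)$ is nonzero, and choose $a\in V_i(*)$ with nonzero image
$\bar a$.  By \eqref{span}, the map $V_{i-1}(Y)\to V_r(Y)$ is zero.
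Lemma~\ref{points}(b) provides distinct points $y_0,y_1\in Y^J$ in one
component of $Y^{L_i}$.  By \eqref{steps}, the class $y_{0*}a-y_{1*}a$
comes from $V_{i-1}(Y)$.  Therefore
\[
y_{0*}\bar a=y_{1*}\bar a\quad\text{in }V_r(Y).
\]

The quotient of $K[Z](J)$ by $I_{\F_r}K[Z]$ is $K_J\otimes k[Z^J]$, and so
we have natural exact sequences
\[
H_3(K[Z](J))\to H_3(K_J)\otimes k[Z^J]\xrightarrow{\ \partial\ }V_r(Z)
\to H_2(K[Z](J)).
\]
Since $K(J)$ is acyclic, $\bar a=\partial b$ for some nonzero
$b\in H_3(K_J)$.  The nonzero class $b\otimes(y_0-y_1)$ then lies in the
kernel of $\partial$ for $Z=Y$, and hence $H_3(K[Y](J))\neq0$.
\end{proof}

\section{Flatness and products of projectives}

We return to a general coefficient ring $k$.  Theorem~\ref{main} will
restrict the component group of $G$ in Theorems~\ref{mainflat}
and~\ref{mainproj}.  This section provides the restriction on the identity
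component and then establishes the positive cases.

\begin{proposition}\label{nonabelian}
Assume that $G^\circ$ is nonabelian, and let $T$ be a maximal torus.
\begin{enumerate}
\item $A_{G/T}\bx A_{G/T}$ is not projective.
\item If some prime $p$ is not invertible in $k$, then $A_{G/T}$ is not
flat.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y=G^\circ/T$.  This is a $T$-stable component of $G/T$, and $Y^T$ is
the Weyl group of $G^\circ$, a finite set with more than one element.

If $A_{G/T}\bx A_{G/T}$ were projective, then by \eqref{adj} the functor
$\Hom_T(A_Y,-)$ would be exact on $\Mack_G$.  By Proposition~\ref{basis},
the restriction $A(T)\to A(e)$ is the identity map of $k$, and
$A_{G/L}(T)=0$ for every proper subgroup $L$ of $T$.  Let $M$ be the
quotient of $A$ by the subfunctor generated by its values at these
subgroups.  Then $M(T)=k$, and $M$ vanishes at the proper subgroups of $T$.
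By \eqref{pres}, evaluation on the classes $[y]$ identifies
$\Hom_T(A_Y,M)$ with the set of all functions $Y^T\to k$.  Since $Y$ is
connected, these classes have the same restriction to the trivial group,
and so any map $A_Y\to A$ takes the same value on all of them.  Thus
$\Hom_T(A_Y,A)\to\Hom_T(A_Y,M)$ is not surjective, which proves part~(a).

Flatness is preserved by extension of scalars, and so in part~(b) we may
assume that $k$ is a field of characteristic $p$.  Elements of $p$-power
order are dense in $T$, so we can choose a minimal finite $p$-subgroup
$J\leq T$ that is not central in $G^\circ$.  It is cyclic, and its subgroup
$L$ of index $p$ acts trivially on $Y$.  The component of the identity
coset in $Y^J$ is $Z/T$, where $Z$ is the identity component of the
centralizer of $J$.  Some root of $G^\circ$ is not a root of $Z$.  The
corresponding reflection is not in the Weyl group of $Z$, because every
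reflection in a Weyl group comes from a root.  Hence $Y^J$ has $m\geq2$
components.

Choose points $y_1,\dots,y_m$ in these components, and let $B$ be the
cokernel of the map of $J$-Mackey functors $A_{J/L}\to A_{J/J}$.  The
classes $[y_i]-[y_1]$ restrict to zero on $L$.  Together with $[y_1]$, they
define a map $A_{J/J}\oplus B^{m-1}\to A_Y$, which is an isomorphism by
Proposition~\ref{basis}.  Since $(M\bx B)(J)$ is the cokernel of
$\tr_L^J$, the functor $\Phi^J$ is a direct summand of
$M\mapsto(M\bx A_{G/T})(J)$.  It remains to show that $\Phi^J$ is not
exact.

Let $M=A_{G/L}$, so that $\Phi^JM=0$, and let $x=\tr_L^J[eL]$, a basis
element of $M(J)$.  The subgroup $J$ lies in the connected group $T$ and so
acts trivially on $M(L)$.  Hence $\res^J_Lx=p[eL]=0$.  Let $M'\subset M$ be
generated by $x$.  By Proposition~\ref{basis} applied to $A_{G/J}(L)$, the
module $M'(L)$ is spanned by transfers of conjugates of restrictions of $x$
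to proper subgroups of $J$.  These all vanish.  Thus $\Phi^JM'=M'(J)$ is
nonzero, and $\Phi^JM'\to\Phi^JM$ is not injective.
\end{proof}

\begin{proposition}\label{rational}
If $k$ is a $\Q$-algebra, then $A_Y$ is flat for every $G$-space $Y$.
\end{proposition}

\begin{proof}
Let $K$ be a short exact sequence, regarded as a complex.  We show by
induction on $L$ that $K_L$ is acyclic.  Coinvariants for finite groups are
exact, and so the layers of $K(L)$ at proper subgroups are acyclic.  By
Proposition~\ref{layers}, the kernel of $K(L)\to K_L$ is acyclic, and hence
so is $K_L$.  It follows that every layer of $K[Y](J)$ is acyclic, and
Proposition~\ref{layers} applies again.
\end{proof}

\begin{proposition}\label{toral}
Assume that $T=G^\circ$ is a torus and that the order $n$ of $\pi_0G$ is
invertible in $k$.  For every orbit $Y$ and every subgroup $J$, the
functors $M\mapsto\Hom_J(A_Y,M)$ and $M\mapsto M[Y](J)$ are exact on
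$\Mack_G$.
\end{proposition}

\begin{proof}
We first note that the order of $\pi_0W_GL$ is invertible in $k$ for every
$L$.  The group $(N_GL\cap T)/(L\cap T)$ has index dividing $n$ in $W_GL$,
and it is the fixed subgroup for the action of $L/(L\cap T)$ on the torus
$T/(L\cap T)$.  The norm map carries this torus into the identity component
of the fixed subgroup, and so $n$ annihilates the component group of the
fixed subgroup.

Let $\bar J$ be the image of $J$ in $\pi_0G$, and call a subgroup of $J$
\emph{full} if it maps onto $\bar J$.  After inverting $n$, the marks
identify the Burnside ring of $\bar J$ with a product of copies of
$\Z[1/n]$.  Let $\epsilon_J\in A(J)$ be the inflation of the idempotent
whose only nonzero mark is at $\bar J$.  It restricts to $\epsilon_L$ on a
full subgroup $L$ and to zero on any other subgroup, and $1-\epsilon_J$ is
a combination of transfers from subgroups that are not full.  For any
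$J$-Mackey functor $E$, we can thus identify $\epsilon_JE(J)$ with the
quotient of $E(J)$ by the transfers from such subgroups.

A comparison of marks shows that $1$ is a $\Z[1/n]$-linear combination of
the elements $\tr_{J'}^J\epsilon_{J'}$, where $J'$ runs through the
preimages in $J$ of the subgroups of $\bar J$.  By Frobenius reciprocity,
$E(J)$ is a natural retract of $\bigoplus\epsilon_{J'}E(J')$.  We apply
this to $M[Y]$ and to the internal function object from $A_Y$ to $M$.  It
then suffices to prove the proposition, for every $J$, with $A_Y$ replaced
by $\epsilon A_Y$, where $\epsilon=\epsilon_J$.

Give $Y$ a $J$-CW structure.  Since $\epsilon A_{J/L}=0$ unless $L$ is
full, the presentation \eqref{pres} of $\epsilon A_Y$ involves only cells
with full isotropy.  Because $T$ is abelian, the isotropy group in $T$ is
constant on each component of $Y$.  If a $1$-cell has full isotropy group
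$L$ and an endpoint has isotropy group $L'\geq L$, then $L$ and $L'$ have
the same intersection with $T$ and the same image in $\pi_0G$, so that
$L=L'$.  The attaching maps of these cells are therefore isomorphisms of
orbits.  Choosing a maximal tree in each component of the graph they form,
we find that $\epsilon A_Y$ is a direct sum of coinvariants
$(\epsilon A_{J/L})_\Gamma$, with $L$ full and $\Gamma\subset W_JL$.

The maps from such a summand to $M$ form the module
$(\epsilon_LM(L))^\Gamma$.  This is exact in $M$, since $\Gamma$ acts
through $\pi_0W_GL$.  For the box product, consider the natural
$W_JL$-equivariant map
\[
\theta\colon\epsilon_LM(L)\to\epsilon M[J/L](J),\qquad
\theta(m)=\tr_L^J(m\cdot[eL]).
\]
We claim that the target is zero if $W_JL$ is infinite and that $\theta$ is
an isomorphism otherwise.  Given this, $(M\bx(\epsilon A_{J/L})_\Gamma)(J)$
is either zero or $(\epsilon_LM(L))_\Gamma$, and so is exact in $M$.

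Both sides of $\theta$ are right exact and preserve sums, and so it is
enough to check the claim for $M=A_Z$.  By Proposition~\ref{basis}, the
target has a basis indexed by the $J$-conjugacy classes of triples
$(L',c,y)$, with $L'$ full, $W_JL'$ finite, $c\in\pi_0Z^{L'}$, and $y$ in
the finite set $(J/L)^{L'}$.  Conjugating $y$ to $eL$, we may index it
instead by the $L$-conjugacy classes of pairs $(L',c)$ with $L'\leq L$ full
and $W_JL'$ finite.  If $W_JL$ is infinite, there are no such pairs, by
Lemma~\ref{fixed}(b).  Suppose that $W_JL$ is finite, and write
$\mathfrak l'\subset\mathfrak l\subset\mathfrak j$ for the Lie algebras.
The groups $L$ and $L'$ act on $\mathfrak j$ through the same quotient
$\bar J$, and so $(\mathfrak j/\mathfrak l)^{L'}=(\mathfrak j/\mathfrak
l)^L=0$.  Hence $(\mathfrak j/\mathfrak l')^{L'}=(\mathfrak l/\mathfrak
l')^{L'}$, and $W_JL'$ is finite if and only if $W_LL'$ is.  The same pairs
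therefore index a basis of the source, and $\theta$ matches the two bases.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

We now assemble the preceding results to prove the theorems of the
introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{necessary} shows that (a) implies (b).

Assume (b), and suppose that some $p\in\Obs(G)$ is not invertible in $k$.
Then $k$ maps to a field $\kappa$ of characteristic $p$.  Let $X$ be a
product of two orbits, let $Y$ be an orbit, and let $K$ be a free
resolution of $A_X$ over $k$.  By (b) and right exactness, $K\bx A_Y$ is
acyclic.  The values of $K$ and $K\bx A_Y$ are bounded below complexes of
free $k$-modules, by Proposition~\ref{basis}, and so they remain acyclic
after tensoring with $\kappa$.  Thus $\Tor_n(A_X,A_Y)=0$ over $\kappa$ for
all $n>0$.  This contradicts Proposition~\ref{torone} or
Proposition~\ref{torthree}, and so (b) implies (c).

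Assume (c).  We apply Theorem~\ref{descent}, taking for $\mathcal{G}$ the
functors $A_X$ with $X$ a finite product of orbits, and for $\mathcal{H}$
the resolutions of Proposition~\ref{resolution}.  That proposition gives
hypothesis~(b) of Theorem~\ref{descent}.  For hypothesis~(a), note that the
complex $K$ associated to $X$ is, up to a shift, the cone on a projective
resolution $F\to A_X$.  If $[K,C[n]]=0$ for all $n$, then
\[
[A_X,C[n]]\iso[F,C[n]]\iso\Hom_{D(\Mack_G)}(A_X,C[n]).
\]
Hence (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainflat}]
It suffices to consider the flatness of the representable functors.  The
finite case is classical, and the other two cases are
Propositions~\ref{toral} and~\ref{rational}.  Conversely, suppose that $G$
is infinite and that projectives are flat.  Then condition~(b) of
Theorem~\ref{main} holds.  The trivial subgroup has infinite Weyl group
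$G$, and so the order of $\pi_0G$ is invertible in $k$.  If $G^\circ$ is
not a torus, then every prime is invertible in $k$ by
Proposition~\ref{nonabelian}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainproj}]
For finite $G$, a product of orbits is a disjoint union of orbits.  In the
second case, \eqref{adj} identifies $\Hom_G(A_{G/J}\bx A_{G/H},-)$ with
$\Hom_J(A_{G/H},-)$, which is exact by Proposition~\ref{toral}.
Conversely, suppose that $G$ is infinite and that projectives are closed
under $\bx$.  Then condition~(b) of Theorem~\ref{main} holds, and so the
order of $\pi_0G$ is invertible in $k$, as before.  By
Proposition~\ref{nonabelian}(a), $G^\circ$ is a torus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br}
G.~E. Bredon.
\newblock {\em Introduction to Compact Transformation Groups}.
\newblock Academic Press, New York, 1972.

\bibitem{CD}
D.-C. Cisinski and F.~D\'eglise.
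\newblock Local and stable homological algebra in Grothendieck abelian
categories.
\newblock {\em Homology Homotopy Appl.}, 11(1):219--260, 2009.
\newblock Numbering as in arXiv:0712.3296.

\bibitem{tD}
T.~tom Dieck.
\newblock A finiteness theorem for the Burnside ring of a compact Lie group.
\newblock {\em Compositio Math.}, 35(1):91--97, 1977.

\bibitem{Gr}
J.~P.~C. Greenlees.
\newblock Rational Mackey functors for compact Lie groups I.
\newblock {\em Proc. London Math. Soc. (3)}, 76(3):549--578, 1998.

\bibitem{Ill}
S.~Illman.
\newblock The equivariant triangulation theorem for actions of compact Lie
groups.
\newblock {\em Math. Ann.}, 262(4):487--501, 1983.

\bibitem{Lcat}
L.~G. Lewis, Jr.
\newblock The category of Mackey functors for a compact Lie group.
\newblock In {\em Group Representations: Cohomology, Group Actions and
Topology}, volume~63 of {\em Proc. Sympos. Pure Math.}, pages 301--354.
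Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Lflat}
L.~G. Lewis, Jr.
\newblock When projective does not imply flat, and other homological
anomalies.
\newblock {\em Theory Appl. Categ.}, 5(9):202--250, 1999.

\bibitem{LMuct}
L.~G. Lewis, Jr. and M.~A. Mandell.
\newblock Equivariant universal coefficient and K\"unneth spectral
sequences.
\newblock {\em Proc. London Math. Soc. (3)}, 92(2):505--544, 2006.

\bibitem{LMmod}
L.~G. Lewis, Jr. and M.~A. Mandell.
\newblock Modules in monoidal model categories.
\newblock {\em J. Pure Appl. Algebra}, 210(2):395--421, 2007.

\bibitem{LMS}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger.
\newblock {\em Equivariant Stable Homotopy Theory}, volume 1213 of {\em
Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1986.
\newblock With contributions by J.~E. McClure.

\bibitem{PSW}
I.~Patchkoria, B.~Sanders, and C.~Wimmer.
\newblock The spectrum of derived Mackey functors.
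\newblock {\em Trans. Amer. Math. Soc.}, 375(6):4057--4105, 2022.

\bibitem{Sch}
S.~Schwede.
\newblock {\em Global Homotopy Theory}, volume~34 of {\em New Mathematical
Monographs}.
\newblock Cambridge University Press, Cambridge, 2018.

\bibitem{Webb}
P.~Webb.
\newblock Stratifications and Mackey functors I: functors for a single
group.
\newblock {\em Proc. London Math. Soc. (3)}, 82(2):299--336, 2001.

\end{thebibliography}

\end{document}
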